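\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\begin{center}
{\large\bf THE POINCAR\'E LEMMA FOR TENSOR FIELDS\\[2mm]
OF MIXED YOUNG SYMMETRY OVER THE INTEGERS}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dubois-Violette and Henneaux proved a Poincar\'e lemma for $N$-complexes of tensor fields of mixed Young symmetry in characteristic zero. We prove a version with divided powers in which the components lie in any abelian group $M$ with $D$ commuting endomorphisms. It holds for $M$ if and only if the ordinary Poincar\'e lemma does. If a single potential is required, the optimal denominator is $\lcm(N-k,\dots,N-1)/(N-k)$ in every dimension $D\geq2$. In particular the original statement holds for divided power polynomials in characteristic $p$ exactly when $p\geq N$, and for $D\geq3$ no other integral form of the complex does better. We also describe the generalized cohomology and its torsion in the remaining degrees, and we extend the integral lemma to arbitrary Young diagrams.
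\end{abstract}

\section{Introduction}

The purpose of this paper is to remove the assumption of characteristic zero from the generalized Poincar\'e lemma of Dubois-Violette and Henneaux \cite{DVH1,DVH}, and to determine all the coefficients for which that lemma is true.

Fix $D\geq1$ and $N\geq2$, and put $s=N-1$. For $m=sn+r$ with $0\leq r<s$, let $Y_m=(s^n,r)$ be the Young diagram with $n$ rows of length $s$ followed by a row of length $r$. The smooth tensor fields on $\R^D$ with the symmetries $Y_m$ form a graded space $\Omega_N(\R^D)$. It carries a first order operator $d$ of degree one with $d^N=0$. Theorem 1 of \cite{DVH} says that the generalized cohomology
\[
H^m_{(k)}=\Ker(d^k)/\im(d^{N-k}),\qquad 1\leq k\leq N-1,
\]
vanishes in the {\sl well-filled} degrees $m=sn$, $n\geq1$, and that $H^0_{(k)}$ consists of the polynomials of degree less than $k$.

To write down these equations one only needs commuting operators $\partial_1,\dots,\partial_D$. So let
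\[
A=\Z[\partial_1,\dots,\partial_D],\qquad \m=(\partial_1,\dots,\partial_D),
\]
and let the components of the tensors lie in an arbitrary $A$-module $M$. We write $H^i(M)$ for the cohomology of the ordinary complex of differential forms with components in $M$. We call $M$ {\sl $n$-acyclic} if $H^i(M)=0$ for all $i\geq n$, and {\sl acyclic} if it is $1$-acyclic, that is, if it satisfies the ordinary Poincar\'e lemma. Besides $C^\infty(\R^D)$, two acyclic modules should be kept in mind. One is the ring $R\langle x^1,\dots,x^D\rangle$ of divided power polynomials over a commutative ring $R$, which is the usual setting for the Poincar\'e lemma in positive characteristic \cite{BO}. The other is the group of all lattice fields $\Z^D\to G$, for an abelian group $G$, with $\partial_\mu$ the forward difference. Its differential forms are the cubical cochains of $\R^D$.

In Section 3 we define an $N$-complex $\Omega_N(M)$ for every $M$. Its differential takes a derivative and sums over the positions of the new index in its row, without any division. For $M=C^\infty(\R^D)$ it is the differential of \cite{DVH} up to a nonzero factor in each degree. When $k$ successive cells are added to the same row, one has $d^k=k!\,d^{(k)}$, where $d^{(k)}$ again has integer coefficients. This applies to all powers $k\leq N-1$ which start or end in a well-filled degree. Our main result is the following.

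\begin{theorem}\label{main}
Let $M$ be an $A$-module, $1\leq k\leq N-1$ and $n_0\geq1$. Then $M$ is $n_0$-acyclic if and only if, for every $n\geq n_0$,
\begin{equation}\label{PL}
\Ker\big(d^{(k)}:\Omega_N^{sn}(M)\to\Omega_N^{sn+k}(M)\big)
=\sum_{j=N-k}^{N-1}d^{(j)}\,\Omega_N^{sn-j}(M).
\end{equation}
In degree $0$ one has $\Ker d^{(k)}=\{f\in M:\m^kf=0\}$ for every $M$.
\end{theorem}

Over $\Q$ the term $j=N-k$ of the sum contains the others, and one recovers the theorem of \cite{DVH}. In general it does not, and the discrepancy can be measured exactly. For $1\leq l\leq a$ put
\[
\gamma(l,a)=\frac{\lcm(l,l+1,\dots,a)}{l},
\]
and let $\bar H^{sn}_{(k)}(M)=\Ker d^{(k)}/\im d^{(N-k)}$ in degree $sn$.

\begin{theorem}\label{sharp}
{\rm(a)} Let $M$ be $n$-acyclic. If $1\leq n<D$, an integer $q$ annihilates $\bar H^{sn}_{(k)}(M)$ if and only if
\[
qM\subset\gamma(N-k,N-1)\,M .
\]
If $n=D$, then $\bar H^{sD}_{(k)}(M)\simeq M/\binom{N-1}{k-1}M$.

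{\rm(b)} Let $D\geq2$ and let $M$ be any $A$-module. One has $H^{sn}_{(k)}(\Omega_N(M))=0$ for all $n\geq1$ and all $k$ if and only if $M$ is acyclic and multiplication by $(N-1)!$ is bijective on $M$.
\end{theorem}

Thus for $M=\Z\langle x\rangle$, or for integer lattice fields, the exponent of $\bar H^{sn}_{(k)}$ is exactly $\gamma(N-k,N-1)$ whenever $1\leq n<D$. For $N=5$ and $k=1,2,3,4$ these exponents are $1,4,6,12$. For $M=\F_p\langle x\rangle$ and $D\geq2$, the lemma in its original form holds exactly when $p\geq N$.

Spin two gauge fields give the simplest illustration. Take $N=3$, $n=1$ and $k=2$. For acyclic $M$, Theorem \ref{main} says that a symmetric tensor $h_{\mu\nu}$ has zero linearized curvature if and only if
\[
h_{\mu\nu}=\partial_\mu X_\nu+\partial_\nu X_\mu+\partial_\mu\partial_\nu f .
\]
The last term is a gauge transformation which cannot always be absorbed in $X$. For $n=2$ and $k=1$ the theorem says that a tensor with the Riemann symmetries which satisfies the Bianchi identity is the curvature of a symmetric $h$, with no denominator at all.

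In characteristic zero much is known beyond \cite{DVH}. Olver \cite{Olv} had earlier constructed exact sequences of ``hyperforms'' for all Young diagrams. Their algebraic counterparts are the pure resolutions of Eisenbud, Fl\o ystad and Weyman \cite{EFW} and the Pieri resolutions of Sam and Weyman \cite{SW}. Bekaert and Boulanger \cite{BB} extended the lemma of \cite{DVH} to arbitrary diagrams. The sequences in question are also parts of Bernstein--Gelfand--Gelfand (BGG) complexes, whose cohomology is a twisted de Rham cohomology \cite{CSS,AH}. For $\Q$-vector spaces $M$, Theorem \ref{main} should therefore be regarded as known.

These arguments use Young projectors or complete reducibility, and the reductions modulo $p$ of the resolutions of \cite{EFW} are in general not pure resolutions \cite{Sam}. The closest arithmetic result we know is the BGG theory of Polo and Tilouine \cite{PT} over $\Z_{(p)}$. It requires a $p$-small weight. For $1\leq n<D$ the relevant weight of $SL_{D+1}$ is $((s-1)^n,k-1,0,\dots,0)$, and the requirement reads $p\geq N+D-2$. The bound $p\geq N$ does not involve $D$, and it includes cases where the tensors are no longer irreducible. Riemann tensors with $p=3$ and $D\geq4$ are an example.

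The paper is arranged as follows. Section 2 describes tensors of given Young symmetry over $\Z$, and Section 3 defines the $N$-complexes. In Section 4 we work in the multicomplex of \cite{DVH} and prove that closed tensors of any Young symmetry have potentials (Theorem \ref{pot}). This is the key step, and Theorems \ref{main} and \ref{sharp} are deduced from it in Section 5. Section 6 treats the degrees which are not well-filled, and Section 7 treats arbitrary Young diagrams. In Section 8 we decide what can be gained by changing the integral structure.

\section{Young diagrams and integral tensors}

We write $\lambda_u$ for the length of row $u$ of a Young diagram $\lambda$, and $\lambda'_i$ for the length of column $i$. The diagram obtained from $\kappa$ by inserting a row of length $t$ is denoted by $\kappa\cup t$, with $\kappa\cup0=\kappa$.

Let $V=\Z^D$ have basis $e^1,\dots,e^D$. Let $\Lambda$ be the exterior algebra over $\Z$ on generators $\theta_i^\mu$, where $i\geq1$ labels a column and $1\leq\mu\leq D$. These are the $d_ix^\mu$ of \cite{DVH}. The part of $\Lambda$ of multidegree $(c_1,c_2,\dots)$ is $\bigotimes_i\wedge^{c_i}V$. Permutations of the columns act on $\Lambda$ by algebra automorphisms.

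For an indeterminate $z$, let $\sigma_i$ be the automorphism of $\Lambda[z]$ which sends each $\theta^\mu_{i+1}$ to $\theta^\mu_{i+1}+z\theta^\mu_i$ and fixes the other generators. If $M$ is an abelian group, an element of $\Lambda\otimes M$ is called {\sl invariant} if it is fixed by all the $\sigma_i$. We let $\Omega^\lambda(M)$ be the group of invariant elements of multidegree $\lambda'$, and we put $\Delta^\lambda=\Omega^\lambda(\Z)$. The coefficient of $z^t$ in $\sigma_i$ antisymmetrizes column $i$ with $t$ indices of column $i+1$, by a sum over shuffles. So invariance is the usual condition of Young symmetry, and $\Delta^\lambda$ is the Weyl module. It is a lattice in the irreducible module used in \cite{DVH}.

For $g=e^{\mu_1}\otimes\dots\otimes e^{\mu_a}$ put $[g]=\theta_1^{\mu_1}\cdots\theta_a^{\mu_a}$, and extend linearly. If $g$ is a symmetric tensor, then $[g]$ is invariant, and a permutation $\pi$ of the first $a$ columns multiplies it by $\sgn\pi$.

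A {\sl tableau} $T$ is a filling of a diagram with letters $1,\dots,D$. Its {\sl content} records how often each letter occurs. It is {\sl semistandard} if its rows increase weakly and its columns strictly. Let $\theta^T$ be the product, taken row by row, of the $\theta_i^\mu$, where $\mu$ runs through the entries and $i$ is the column of the entry. Put $[T]=\sum\theta^{T'}$, the sum being over the distinct tableaux $T'$ obtained by permuting entries within rows. Then $[T]=[g_1][g_2]\cdots$ with one symmetric tensor $g_u$ for each row, so $[T]\in\Delta^\lambda$.

Define the height of a monomial as the sum of the products $i\mu$ over its factors $\theta_i^\mu$. By the rearrangement inequality,
\begin{equation}\label{tri}
[T]=\theta^T+\text{monomials of smaller height}\qquad(T\text{ semistandard}).
\end{equation}
Distinct semistandard tableaux have distinct monomials $\theta^T$, even up to sign.

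\begin{lemma}\label{basis}
{\rm(a)} The $[T]$, with $T$ semistandard of shape $\lambda$, form a basis of $\Delta^\lambda$, and $\Omega^\lambda(M)=\Delta^\lambda\otimes M$.

{\rm(b)} If $\lambda'_i=\lambda'_{i+1}$, the exchange of columns $i$ and $i+1$ acts on $\Omega^\lambda(M)$ by a sign.

{\rm(c)} An invariant element whose multidegree satisfies $c_i<c_{i+1}$ for some $i$ is zero.
\end{lemma}

\begin{pf}
These facts are standard. We use the straightening law \cite[Theorem II.2.16]{ABW}: the quotient of $\bigotimes_i\wedge^{\lambda'_i}V^*$ by the images of the transposes of the above antisymmetrizations, for all $i$ and all $t\geq1$, is spanned over $\Z$ by the semistandard monomials. Hence an element of $\Omega^\lambda(M)$ is determined by its coefficients on the semistandard $\theta^T$. By (\ref{tri}), any such family of coefficients is realized by exactly one sum $\sum[T]\otimes f_T$. This proves (a). Statement (b) holds for each $[T]$, because no row has length $i$.

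For (c), let $U$ be $\sigma_i$ at $z=1$, and let $L$ be the substitution $\theta_i^\mu\mapsto\theta_i^\mu-\theta_{i+1}^\mu$. Then $w=ULU$ exchanges the two columns up to sign. If $\omega$ is invariant, then $U^{-1}w\omega=L\omega$. The degrees in column $i$ are at least $c_{i+1}$ on the left and at most $c_i$ on the right. So $L\omega=0$ and $\omega=0$.
\end{pf}

\begin{lemma}\label{fibre}
Let $\lambda=\kappa\cup t$ with $t\geq1$. There is a decomposition
\[
\Delta^\lambda=\Delta^\kappa\,\theta_1^D\cdots\theta_t^D\ \oplus\ \Delta'
\]
such that the map $\varepsilon:\omega\mapsto(\omega\theta_1^D,\dots,\omega\theta_t^D)$ vanishes on the first summand and has a $\Z$-linear left inverse on the second.
\end{lemma}

\begin{pf}
Call a semistandard tableau of shape $\lambda$ {\sl full} if each of its first $t$ columns contains the letter $D$. Let $n=\lambda'_t$, so that $\lambda_n=t$. In a full tableau $T$, row $u\geq n$ has the letter $D$ exactly in the columns $\lambda_{u+1}+1,\dots,\lambda_u$. In a rearrangement $T'$ with $\theta^{T'}\neq0$, the letters $D$ lie in distinct columns. Going up from the last row to row $n$, we see that none of these $t$ letters can move. Deleting them gives a tableau $T^-$ of shape $\kappa$, and $[T]=\pm[T^-]\theta_1^D\cdots\theta_t^D$. So the span of the full tableaux is contained in $\Delta^\kappa\theta_1^D\cdots\theta_t^D$, which is contained in $\Delta^\lambda$ and is killed by $\varepsilon$.

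Let $\Delta'$ be the span of the other semistandard tableaux. If $S$ is one of them, the coefficient of $\theta^S$ in $\omega$ is, up to sign, a coefficient of $\omega\theta_i^D$ for some $i\leq t$. By (\ref{tri}) these coefficients form a system of coordinates on $\Delta'$. This gives the left inverse. It also shows that $\Ker\varepsilon$ is the span of the full tableaux.
\end{pf}

\section{Generalized complexes with arbitrary coefficients}

From now on $M$ is an $A$-module. Put $\xi=\sum_\mu e^\mu\partial_\mu\in V\otimes A$ and $\xi_i=\sum_\mu\theta_i^\mu\partial_\mu\in\Lambda\otimes A$. For $\omega\in\Lambda\otimes M$ and $I=\{i_1<\dots<i_k\}$ we set
\[
d_i\omega=\omega\,\xi_i,\qquad d_I\omega=\omega\,\xi_{i_1}\cdots\xi_{i_k},\qquad \delta_t=d_{\{1,\dots,t\}},\qquad\delta_0=\mathrm{id}.
\]
The $d_i$ are anticommuting differentials. Since $\xi_1\cdots\xi_t$ is invariant, $\delta_t$ maps $\Omega^\kappa(M)$ into $\Omega^{\kappa\cup t}(M)$.

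Let $\rho$ be a diagram with $n-1$ rows, all of length at least $a$. For $b+j\leq a$ we define $d^{(j)}$ on $\Omega^{(\rho,b)}(M)$ by
\begin{equation}\label{dj}
d^{(j)}\omega=\sum_\pi(\sgn\pi)^n\,\pi\big(\omega\,\xi_{b+1}\cdots\xi_{b+j}\big).
\end{equation}
The sum is over the $(b,j)$-shuffles, that is, the permutations of the first $b+j$ columns which increase on $\{1,\dots,b\}$ and on $\{b+1,\dots,b+j\}$. For symmetric tensors $g_u$ and $f\in M$ this gives
\begin{equation}\label{row}
d^{(j)}\big([g_1]\cdots[g_n]f\big)=[g_1]\cdots[g_{n-1}]\,[g_n*\xi^{\otimes j}]\,f ,
\end{equation}
where $*$ is the shuffle product. Thus $d^{(j)}$ takes its values in $\Omega^{(\rho,b+j)}(M)$. Under the shuffle product the symmetric tensors form the divided power algebra of $V$. Therefore, within one row,
\begin{equation}\label{div}
d^{(i)}d^{(j)}=\binom{i+j}{i}d^{(i+j)},\qquad\text{and}\qquad d^{(j)}=\delta_j\ \text{ when }b=0 .
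\end{equation}
Let $\alpha\in\Omega^{(\rho,a-j)}(M)$. Each term of $d^{(j)}\alpha$ contains $j$ of the factors $\xi_1,\dots,\xi_a$, and only the term $\pi=\mathrm{id}$ avoids $\xi_1,\dots,\xi_{a-j}$. Hence
\begin{equation}\label{top}
\delta_{a-j}\,d^{(j)}\alpha=\pm\,\delta_a\alpha,\qquad \delta_k\,d^{(j)}\alpha=0\quad\text{for }a-j<k\leq a .
\end{equation}

We put $\Omega_N^m(M)=\Omega^{Y_m}(M)$ and $d=d^{(1)}$, acting in the row to which the next cell is added. In degree $sn+r$ the operator $d^N$ is a multiple of $\delta_{r+1}d^{(s-r)}$, so $d^N=0$ by (\ref{top}). The symbol of $d$ is a $GL_D$-equivariant map $\Delta^{Y_m}\otimes V\to\Delta^{Y_{m+1}}$, and it is nonzero for $m<sD$ by (\ref{row}). By Pieri's rule such a map is unique over $\Q$ up to a factor. So for $M=C^\infty(\R^D)$ the kernels and images of the powers of $d$ are those of \cite{DVH}.

We shall often use the following change of basis. Let $A_\mu=A[\partial_\mu^{-1}]$. There is an automorphism of $V\otimes A_\mu$ which sends $e^D$ to $\xi$. Acting in all columns at once, it commutes with the $\sigma_i$ and with the permutations of columns. So over $A_\mu$ the operators $d_I$ and $d^{(j)}$ are simultaneously conjugate to the {\sl frozen} operators, obtained by replacing $\xi$ by $e^D$. The frozen operators are matrices of integers.

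Finally, the complex of ordinary forms is a Koszul complex. With $\Z=A/\m$ one has
\begin{equation}\label{kos}
H^i(M)\simeq\Ext^i_A(\Z,M)\simeq\Tor^A_{D-i}(\Z,M).
\end{equation}
Hence injective modules and the modules $A_\mu$ are acyclic. Also $H^D(M)=M/\m M$. So if $M$ is $n$-acyclic for some $n\leq D$, then
\begin{equation}\label{mM}
M=\m^vM=\sum_\mu\partial_\mu^vM\qquad\text{for all }v\geq1 .
\end{equation}

\section{Digression on potentials in the multicomplex}

The first lemma is a variant of the acyclicity lemma of Peskine and Szpiro \cite{PS}. It gives a condition under which the solutions of a system in $M$ are generated by its solutions in $A$.

\begin{lemma}\label{hom}
Let $1\leq n\leq D$, and let $C^n\to\dots\to C^D\to0$ be a complex of finitely generated projective $A$-modules. Assume that $H^i(C)$ is annihilated by a power of $\m$ for $i>n$. Let $Z(M)$ be the kernel of $C^n\otimes_AM\to C^{n+1}\otimes_AM$, and let $Z(A)M$ be the image of $Z(A)\otimes_AM$ in it.

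{\rm(a)} If $M$ is $n$-acyclic, then $Z(M)=Z(A)M$.

{\rm(b)} Assume that $n<D$ and that $A/\m$ is a quotient of $H^D(C)$. If $M$ is $(n+1)$-acyclic and $Z(M)=Z(A)M$, then $H^n(M)=0$.
\end{lemma}

\begin{pf}
For $n=D$ statement (a) is trivial, so let $q=D-n\geq1$. A finitely generated module $T$ annihilated by a power of $\m$ has a finite filtration with quotients $\Z$ or $\Z/p$. By (\ref{kos}) and the long exact sequences, $\Tor_i(T,M)$ vanishes for $i<q$ if $M$ is $(n+1)$-acyclic, and for $i\leq q$ if $M$ is $n$-acyclic.

Extend $C$ to the left by a free resolution of $Z(A)$, and put $P_j=C^{D-j}$. Then $H_j(P)=0$ for $j\geq q$, and the other $H_j(P)$ are modules $T$ as above. Moreover $H_q(P\otimes_AM)=Z(M)/Z(A)M$. If $M$ is $(n+1)$-acyclic, the spectral sequence $\Tor_i(H_j(P),M)\Rightarrow H_{i+j}(P\otimes_AM)$ has no terms with $i<q$. It follows that
\[
Z(M)/Z(A)M\simeq\Tor_q(H^D(C),M).
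\]
This proves (a). In case (b) let $T$ be the kernel of a surjection $H^D(C)\to\Z$. Since $\Tor_{q-1}(T,M)=0$, the right-hand side maps onto $\Tor_q(\Z,M)=H^n(M)$.
\end{pf}

For $0\leq t\leq\lambda_1$ put
\[
K_t^\lambda(M)=\{\omega\in\Omega^\lambda(M): d_1\omega=\dots=d_t\omega=0\}.
\]

\begin{theorem}\label{pot}
Let $\lambda=\kappa\cup t$ with $t\geq1$, and let $M$ be $\lambda'_t$-acyclic. Then
\[
K^\lambda_t(M)=\delta_t\,\Omega^\kappa(M).
\]
\end{theorem}

\begin{pf}
If $\lambda$ has more than $D$ rows, both sides are zero. For any $\lambda$ and $t\leq\lambda_1$, let $X_t^\lambda$ be the cokernel of the transpose of the matrix of $(d_1,\dots,d_t)$ on $\Delta^\lambda\otimes A$. Then $K_t^\lambda(M)=\Hom_A(X_t^\lambda,M)$ for all $M$, and $X_0^\lambda$ is free. We shall prove the following bound on the projective dimension, for all $\lambda$ with at most $D$ rows:
\begin{equation}\label{pd}
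\pd_AX_t^\lambda\leq D-\lambda'_t\qquad(1\leq t\leq\lambda_1).
\end{equation}

{\sl Step 1: if $\lambda=\kappa\cup t$, the bound {\rm(\ref{pd})} for $(\lambda,t)$ implies the theorem for $(\lambda,t)$.} Put $n=\lambda'_t$ and $X=X^\lambda_t$. Lemma \ref{fibre} describes the frozen operators. It shows that $X\otimes_AA_\mu$ is free and that $K_t^\lambda(A_\mu)=\delta_t\Omega^\kappa(A_\mu)$, for every $\mu$. Since $A$ is noetherian, the modules $\Ext^i_A(X,A)$ with $i>0$ are annihilated by a power of $\m$, and $\m^vK_t^\lambda(A)\subset\delta_t\Omega^\kappa(A)$ for some $v$. Apply Lemma \ref{hom}(a) to the dual of a finitely generated projective resolution of $X$ of length $D-n$. With (\ref{mM}) we get
\[
K_t^\lambda(M)=K_t^\lambda(A)M=K_t^\lambda(A)\,\m^vM\subset\delta_t\Omega^\kappa(M).
\]
The opposite inclusion is clear.

{\sl Step 2: proof of {\rm(\ref{pd})}.} We use induction on $t$ and, for fixed $t$, descending induction on $\lambda'_t$. If $t\geq2$ and $\lambda'_{t-1}=\lambda'_t$, then $K_t^\lambda=K_{t-1}^\lambda$ by Lemma \ref{basis}(b). So $X_t^\lambda=X_{t-1}^\lambda$ and the bound is known. If $t=1$ and $\lambda'_1=D$, then $d_1=0$ and $X_1^\lambda$ is free.

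In the remaining cases we can write $\lambda=\kappa\cup(t-1)$, and $\lambda^+=\kappa\cup t$ has at most $D$ rows. Column $t$ of $\lambda^+$ has length $\lambda'_t+1$. Let $M$ be injective, hence acyclic. By induction and Step 1,
\[
K^\lambda_{t-1}(M)=\delta_{t-1}\Omega^\kappa(M),\qquad K_t^{\lambda^+}(M)=\delta_t\Omega^\kappa(M),
\]
the first equality being trivial for $t=1$. Since $\delta_t=d_t\delta_{t-1}$, we obtain an exact sequence
\[
0\longrightarrow K_t^\lambda(M)\longrightarrow K_{t-1}^\lambda(M)\stackrel{d_t}{\longrightarrow}K_t^{\lambda^+}(M)\longrightarrow0 .
\]
Let $X'$ be the kernel of the surjection $X_{t-1}^\lambda\to X_t^\lambda$. The sequence gives an isomorphism $\Hom_A(X',M)\simeq\Hom_A(X_t^{\lambda^+},M)$, natural in the injective module $M$. Both functors are left exact, so it extends to all modules by means of injective resolutions. Therefore $X'\simeq X_t^{\lambda^+}$, and
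\[
\pd X_t^\lambda\leq\max\big(\pd X_{t-1}^\lambda,\ 1+\pd X_t^{\lambda^+}\big)\leq D-\lambda'_t
\]
by the induction hypotheses.
\end{pf}

\section{The Poincar\'e lemma over the integers}

In the two propositions below, $\rho$ has $n-1$ rows, all of length at least $a$. Theorems \ref{main} and \ref{sharp} concern the case $\rho=(s^{n-1})$, $a=s$. In that case $\delta_k$ is the operator $d^{(k)}$ on $\Omega_N^{sn}(M)$.

\begin{proposition}\label{last}
Let $M$ be $n$-acyclic and $1\leq k\leq a$. Then, in $\Omega^{(\rho,a)}(M)$,
\[
\Ker\delta_k=\sum_{j=a+1-k}^{a}d^{(j)}\,\Omega^{(\rho,a-j)}(M).
\]
In particular $\Ker d_1=\delta_a\Omega^\rho(M)$.
\end{proposition}

\begin{pf}
The sum lies in the kernel by (\ref{top}). Let $\delta_k\omega=0$. The first $a$ columns have the same length, so Lemma \ref{basis}(b) gives $d_I\omega=0$ for every $k$-element subset $I$ of $\{1,\dots,a\}$. Hence $\delta_{k-1}\omega$ is annihilated by $d_1,\dots,d_a$. Its diagram is $(\rho,k-1)\cup a$, in which column $a$ has length $n$. By Theorem \ref{pot}, $\delta_{k-1}\omega=\delta_a\alpha$ for some $\alpha\in\Omega^{(\rho,k-1)}(M)$. By (\ref{top}), one of the elements $\omega\pm d^{(a+1-k)}\alpha$ is annihilated by $\delta_{k-1}$. Since $\delta_0=\mathrm{id}$, induction on $k$ finishes the proof.
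\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
In degree $0$, the components of $d^{(k)}f$ are the derivatives of $f$ of order $k$. If $M$ is $n_0$-acyclic, (\ref{PL}) is a case of Proposition \ref{last}.

Conversely, assume (\ref{PL}) for all $n\geq n_0$. We prove $H^n(M)=0$ by descending induction on $n$, for $n_0\leq n\leq D$. For $n=D$ the left-hand side of (\ref{PL}) is $M$ and the right-hand side lies in $\m M$, so $H^D(M)=0$. For $n<D$ consider the complex
\[
\Omega^{(s^n)}(A)\stackrel{\delta_k}{\longrightarrow}\Omega^{(s^n,k)}(A)\stackrel{d_1}{\longrightarrow}\cdots\stackrel{d_1}{\longrightarrow}\Omega^{(s^n,k,1^{D-n-1})}(A)\longrightarrow0 ,
\]
placed in degrees $n,\dots,D$. By Proposition \ref{last} for the module $A_\mu$, it becomes exact in degrees greater than $n$ when any $\partial_\mu$ is inverted. Its last term is free and nonzero, and its maps have coefficients in $\m$. So its last cohomology has $A/\m$ as a quotient. Formula (\ref{PL}) implies $Z(M)=Z(A)M$, and Lemma \ref{hom}(b) gives $H^n(M)=0$.
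\end{pf}

We turn to the denominators. One has
\begin{equation}\label{lcm}
\gamma(l,a)=\lcm\Big\{\binom jl:\ l\leq j\leq a\Big\}.
\end{equation}
This is a companion of an identity of Farhi \cite{Far}, and it follows from the beta integral used by Nair \cite{Nai}:
\[
\frac1{l\binom jl}=\int_0^1x^{l-1}(1-x)^{j-l}dx=\sum_{i=0}^{j-l}\binom{j-l}{i}\frac{(-1)^i}{l+i}.
\]
Indeed these relations are triangular with diagonal entries $\pm1$. So the numbers $1/(l\binom jl)$ and the numbers $1/j$, for $l\leq j\leq a$, generate the same subgroup of $\Q$.

The parameter $r$ in the next statement is $0$ in this section. Other values will occur in Section 6.

\begin{proposition}\label{exp}
Let $M=\m M$, $r\geq0$ and $1\leq l\leq a-r$. Put
\[
Q=\Big(\sum_{j=l}^{a-r}\delta_rd^{(j)}\Omega^{(\rho,a-j)}(M)\Big)\Big/\delta_rd^{(l)}\Omega^{(\rho,a-l)}(M).
\]
If an integer $q$ satisfies $qM\subset\gamma(l,a-r)M$, then $qQ=0$. The converse holds when $n<D$.
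\end{proposition}

\begin{pf}
The first assertion follows from (\ref{lcm}) and $\binom jld^{(j)}=d^{(l)}d^{(j-l)}$.

Let $n<D$ and $qQ=0$, and fix $j$ with $l\leq j\leq a-r$. For $0\leq i\leq j$ let $T_i$ be the following tableau of shape $(\rho,a-j+i)$. Row $u<n$ is filled with the letter $u$, and row $n$ consists of $a-j$ letters $n$ followed by $i$ letters $D$. It is the only semistandard tableau with its shape and content. Let $S$ be $T_j$ with an additional row of $r$ letters $D$. It is semistandard, because $r\leq a-j$ and $n<D$. By (\ref{row}), the frozen operators satisfy
\[
\delta_rd^{(j)}[T_0]=[S],\qquad\delta_rd^{(l)}[T_{j-l}]=\binom jl[S].
\]
Let $\psi$ be the coordinate along $[S]$ in the semistandard basis. The frozen operators only add letters $D$. So $\psi\delta_rd^{(l)}$ vanishes on every basis vector other than $[T_{j-l}]$, and it is divisible by $\binom jl$.

Now return to the true operators over $A_\mu$ and clear denominators. We obtain $A$-linear forms $\psi_\mu,\psi'_\mu$, an element $\zeta_\mu\in\Omega^{(\rho,a-j)}(A)$ and an integer $v$ such that
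\[
\psi_\mu\,\delta_rd^{(j)}\zeta_\mu=\partial_\mu^v,\qquad\psi_\mu\,\delta_rd^{(l)}=\binom jl\psi'_\mu .
\]
For $f\in M$, the element $q\,\delta_rd^{(j)}(\zeta_\mu f)$ lies in the image of $\delta_rd^{(l)}$. Applying $\psi_\mu$ gives $q\,\partial_\mu^vf\in\binom jlM$. By (\ref{mM}), $qM\subset\binom jlM$. In any abelian group one has $bM\cap cM=\lcm(b,c)M$, by B\'ezout's identity. So (\ref{lcm}) gives $qM\subset\gamma(l,a-r)M$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}]
Put $l=N-k$.

(a) For $n<D$, combine Propositions \ref{last} and \ref{exp}, with $r=0$. For $n=D$ we have $\Delta^{(s^D)}\simeq\Z$. So $\bar H^{sD}_{(k)}(M)=M/JM$, where $J$ is the ideal generated by the coefficients of $d^{(l)}$. For reasons of content, the frozen operator kills every basis tableau except the one whose row $u$ is filled with $u$ for all $u$. It sends that one to $\binom sl$ times a generator. Hence $JA_\mu=\binom slA_\mu$ for all $\mu$. It follows that $\binom sl\m^v\subset J\subset\binom slA$ for some $v$. Therefore $JM=\binom slM$, and $\binom sl=\binom{N-1}{k-1}$.

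(b) Let $M$ be acyclic and let $s!$ be invertible on $M$. Then $H^{sn}_{(k)}=\bar H^{sn}_{(k)}$, and this group vanishes by (a).

Conversely, assume that all the $H^{sn}_{(k)}$ with $n\geq1$ vanish. In these degrees
\[
\Ker d^{(k)}\subset\Ker d^k=\im d^l\subset\im d^{(l)},
\]
so $M$ is acyclic by Theorem \ref{main}. The case $n=D$, $k=1$ says that $s!\,d^{(s)}$ maps onto $M$, so $s!M=M$. Let $M'$ be the kernel of $s!$ on $M$. Since $D\geq2$, the exact sequence $H^{D-1}(M)\to H^D(M')\to H^D(M)$ gives $M'=\m M'$.

Take $f\in M'$ and $\omega=\theta_1^\nu\cdots\theta_s^\nu f$. Then $d^s\omega=s!\,d^{(s)}\omega=0$. So $\omega\in\im d$, and (\ref{top}) gives $\delta_s\omega=0$. For $\mu\neq\nu$, one of the components of $\delta_s\omega$ is $\pm\partial_\mu^sf$. Thus every $\partial_\mu^s$ annihilates $M'$, and $M'=0$ by (\ref{mM}).
\end{pf}

\section{Structure of the cohomology for generic $m$}

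Let $m=sn+r$ with $0\leq n<D$ and $1\leq r\leq s-1$, and let $l=N-k$. In these degrees the generalized cohomology is in general nonzero, even over $\R$ \cite[Section 6]{DVH}. For polynomial coefficients in characteristic zero, its decomposition under $GL_D$ can be read off from \cite{Olv,SW}. We compare it, for any acyclic $M$, with the solutions of an explicit system.

The $j\leq s$ cells added by $d^j$ lie in one row or in two. Let $d^{[j]}$ be $d^{(j)}$ in the first case, and the composite of the two corresponding divided powers in the second. Then $d^j$ is $d^{[j]}$ times a divisor of $j!$. Since $A$ is torsion-free, $d^{[k]}d^{[l]}=0$. We put
\[
\bar H^m_{(k)}(M)=\Ker d^{[k]}/\im d^{[l]} .
\]
This is $H^m_{(k)}(\Omega_N(M))$ when $s!$ is invertible on $M$.

Put $h=\max(1,r-l+1)$ and $u=\min(k,s-r)$. For $\tau\in\Omega^{(s^n,r,h)}(M)$ define
\[
\bar d\tau=\sum_\pi(\sgn\pi)^{n+1}\,\pi\big(\tau\,\xi_{r+1}\cdots\xi_{r+u}\big)\in\Lambda\otimes M,
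\]
where $\pi$ runs through the $(r,u)$-shuffles which fix $1,\dots,h$. These are the shuffles in (\ref{dj}) which survive multiplication by $\xi_1\cdots\xi_h$. Therefore
\begin{equation}\label{comm}
\bar d\,\delta_h=\pm\,\delta_h\,d^{(u)}\qquad\text{on }\Omega^m_N(M).
\end{equation}
Finally put
\[
\mathcal K=\{\tau\in\Omega^{(s^n,r,h)}(M):\ d_1\tau=0,\ \bar d\tau=0\},\qquad P_j=\{f\in M:\m^jf=0\}.
\]

\begin{theorem}\label{gen}
Let $M$ be acyclic. Then $\delta_h$ induces a map $\Phi:\bar H^m_{(k)}(M)\to\mathcal K$ with the following properties.

{\rm(a)} If $l\leq r$, then $\Phi$ is surjective and $\Ker\Phi$ is annihilated by $c=\gamma(l,r)$.

{\rm(b)} If $l>r$, the cokernel of $\Phi$ is annihilated by $\binom{r+k}{k}$. Assume that this integer acts injectively on $M$. Then $\Ker\Phi$ is annihilated by $c=\gamma(l-r,s-r)$ if $n\geq1$, and $\Ker\Phi\simeq P_{r+k}/P_r$ if $n=0$.

{\rm(c)} In case {\rm(a)} with $n+1<D$, and under the assumption of {\rm(b)} with $n\geq1$, an integer $q$ annihilates $\Ker\Phi$ if and only if $qM\subset cM$.
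\end{theorem}

\begin{pf}
(a) Here $d^{[k]}=\delta_hd^{(u)}=\pm\bar d\delta_h$ and $d^{[l]}=d^{(l)}$. By (\ref{top}), $\delta_hd^{(l)}=0$, so $\Phi$ is well defined. If $\tau\in\mathcal K$, Proposition \ref{last} gives $\tau=\delta_h\omega$, and then $d^{[k]}\omega=\pm\bar d\tau=0$. So $\Phi$ is onto. Its kernel is $\Ker\delta_h/\im d^{(l)}$. By Proposition \ref{last}, applied to row $n+1$, this is
\[
\Big(\sum_{j=l}^r\im d^{(j)}\Big)\Big/\im d^{(l)} .
\]
Proposition \ref{exp} now gives (a) and the corresponding part of (c).

(b) Here $h=1$, $u=k$ and $d^{[k]}=d^{(k)}$. Also $d^{[l]}=\delta_rd^{(l-r)}$ if $n\geq1$, and $\im d^{[l]}=0$ if $n=0$. So $\Phi$ is well defined by (\ref{comm}).

Let $\tau\in\mathcal K$, and write $\tau=d_1\omega$ by Proposition \ref{last}. By (\ref{comm}), $d_1d^{(k)}\omega=0$. So $d^{(k)}\omega=\delta_{r+k}\beta$ for some $\beta\in\Omega_N^{sn}(M)$, again by Proposition \ref{last}. By (\ref{div}), $d^{(k)}\delta_r=\binom{r+k}k\delta_{r+k}$. Hence $\binom{r+k}k\omega-\delta_r\beta$ is annihilated by $d^{(k)}$, and $d_1$ sends it to $\binom{r+k}k\tau$.

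A class in $\Ker\Phi$ is represented by an element $\delta_r\beta$ with $\binom{r+k}k\delta_{r+k}\beta=0$. Under our assumption this condition means $\delta_{r+k}\beta=0$. For $n=0$ we obtain $\Ker\Phi=\delta_rP_{r+k}\simeq P_{r+k}/P_r$. For $n\geq1$, Theorem \ref{main} shows that $\beta$ ranges over $\sum_{j=l-r}^s\im d^{(j)}$. By (\ref{top}), $\delta_r$ kills the terms with $j>s-r$. Thus
\[
\Ker\Phi=\Big(\sum_{j=l-r}^{s-r}\im\delta_rd^{(j)}\Big)\Big/\im\delta_rd^{(l-r)},
\]
and Proposition \ref{exp} completes the proof.
\end{pf}

Suppose that $m\geq N-k$. If $M$ is torsion-free, then $\Ker\Phi$ is the torsion subgroup of $\bar H^m_{(k)}(M)$. If $(N-1)!$ is invertible on $M$, for instance in characteristic $p\geq N$, then
\[
H^m_{(k)}(\Omega_N(M))\simeq\mathcal K .
\]
For $N=3$ and $m=3$ one has $\mathcal K=K_2^{(2,1,1)}(M)$ for both values of $k$. By Theorem \ref{pot} this is the space of $2$-forms modulo those whose exterior derivative has constant components. Over $\R$ this quotient was exhibited in \cite{DVH} as a subspace of $H^3_{(k)}$.

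\section{Arbitrary Young diagrams}

Let $\lambda$ be any diagram with exactly $s=N-1$ columns. Add to the alphabet a letter $*$, larger than $D$, with generators $\theta_i^*$. Let $\Omega^{\lambda/j}(M)$ be the group of invariant elements of multidegree $\lambda'$ for the enlarged alphabet which have degree $j$ in the $\theta_i^*$. Its elements have the form
\[
\alpha=\sum_{J\subset\{1,\dots,s\},\ |J|=j}\alpha_J\,\theta_J^*,\qquad\alpha_J\in\Lambda\otimes M,
\]
where $\theta_J^*$ is the ordered product of the $\theta_i^*$, $i\in J$. The substitution $\theta_i^*\mapsto\xi_i$ commutes with the $\sigma_i$. It therefore defines an operator
\[
\nabla:\Omega^{\lambda/j}(M)\to\Omega^\lambda(M),\qquad\nabla\alpha=\sum_Jd_J\alpha_J .
\]
If $\lambda=(s^n)$, all the stars of a semistandard tableau lie in the last row. Then $\Omega^{\lambda/j}(M)\simeq\Omega_N^{sn-j}(M)$, and $\nabla$ is $d^{(j)}$ by (\ref{row}). For general $\lambda$ and over $\Q$, the branching rule splits $\Omega^{\lambda/j}$ into the $\Omega^\kappa$, where $\kappa$ is obtained from $\lambda$ by removing $j$ cells in distinct columns. So the next theorem is an integral form of the lemma of Bekaert and Boulanger \cite{BB}.

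\begin{theorem}\label{arb}
Let $M$ be $\lambda'_s$-acyclic and $1\leq k\leq s$. An element $\omega\in\Omega^\lambda(M)$ satisfies $d_I\omega=0$ for all $k$-element subsets $I$ of $\{1,\dots,s\}$ if and only if
\[
\omega\in\sum_{j=N-k}^{N-1}\nabla\,\Omega^{\lambda/j}(M).
\]
In that case $\gamma(N-k,N-1)\,\omega\in\nabla\,\Omega^{\lambda/(N-k)}(M)$.
\end{theorem}

\begin{pf}
Put $l=N-k$. The condition is sufficient, because $d_Id_J=0$ when $|I|+|J|>s$. For the converse we use induction on $k$. It is enough to modify $\omega$ by an element of $\nabla\Omega^{\lambda/l}(M)$ so that $d_I\omega=0$ for all $I$ with $|I|=k-1$.

Let $\Sigma I$ be the sum of the elements of $I$. List the $(k-1)$-element subsets so that $\Sigma I$ increases weakly, and let $I$ be the first one with $\tau=d_I\omega\neq0$. The difference $\sigma_i\tau-\tau$ is either zero or $z\,d_{I'}\omega$, where $I'$ is obtained from $I$ by replacing $i+1$ by $i$. So $\tau$ is invariant. By Lemma \ref{basis}(c) its multidegree is that of a Young diagram. This diagram has $s$ columns, and the last one has length at least $\lambda'_s$. Moreover $d_i\tau=0$ for all $i\leq s$. Theorem \ref{pot} gives $\tau=\delta_s\beta$ with $\beta\in\Omega^\kappa(M)$. Here $\kappa$ is $\lambda$ with one cell removed from each column in the complement $J$ of $I$.

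For a semistandard tableau $T$ of shape $\kappa$, let $T^*$ be obtained by filling the removed cells with stars. The stars lie at the right ends of their rows, so a rearrangement which moves them decreases the sum of their columns. Hence
\[
[T^*]=\pm[T]\,\theta_J^*+\text{terms in }\theta^*_{J'}\text{ with }\Sigma J'<\Sigma J .
\]
So there is an $\alpha\in\Omega^{\lambda/l}(M)$ with $\alpha_J=\beta$, and with $\alpha_{J'}=0$ whenever $J'\neq J$ and $\Sigma J'\geq\Sigma J$. If $|I'|=k-1$ and $J'$ is the complement of $I'$, then $d_{I'}\nabla\alpha=\pm\delta_s\alpha_{J'}$. Thus one of the elements $\omega\pm\nabla\alpha$ is annihilated by $d_I$ and by all the earlier $d_{I'}$. Repeating this step exhausts the list.

Finally let $\alpha\in\Omega^{\lambda/j}(M)$ with $j\geq l$. Substitute $\theta_i^*+\xi_i$ for $\theta_i^*$, and let $\alpha'$ be the part of degree $l$ in the stars. It is invariant, and $\nabla\alpha'=\binom jl\nabla\alpha$. The last assertion follows from (\ref{lcm}).
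\end{pf}

For $D\geq2$, Theorem \ref{sharp}(a) shows that no smaller constant works for all diagrams with $N-1$ columns.

\section{Further remarks}

One may ask whether the failure for $p<N$ comes from our choice of lattices or from the normalization of $d$. Call {\sl integral form} any family of full lattices $L_m\subset\Delta^{Y_m}\otimes\Q$ such that $d(L_m\otimes A)\subset L_{m+1}\otimes A$. We do not require equivariance. Rescaling the lattices accounts for all rational normalizations of $d$. Each integral form gives $N$-complexes $L\otimes M$.

\begin{proposition}\label{forms}
Let $D\geq2$ and $M=\F_p\langle x\rangle$. There is an integral form with $H^{sn}_{(k)}(L\otimes M)=0$ for all $n\geq1$ and all $k$ if and only if either $p\geq N$, or $D=2$ and $p$ divides none of the $\binom{N-1}j$, $0\leq j\leq N-1$.
\end{proposition}

\begin{pf}
In degrees $i\leq s$, the shuffle product identifies $\Delta^{Y_i}\otimes\Q$ with the polynomials of degree $i$ in $e^1,\dots,e^D$, and $d$ with multiplication by $\xi$. Let $S^i$ be the lattice spanned by the monomials $e^\alpha$, $|\alpha|=i$.

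Suppose that $H^s_{(1)}(L\otimes M)=0$. We may assume $L_0=\Z$, and then $S^s\subset L_s$. Constant tensors of degree $s$ are closed, so they have the form
\[
d^sf=\sum_{|\alpha|=s}\frac{s!}{\alpha!}\,e^\alpha\,\partial^\alpha f .
\]
Evaluating at $x=0$, we see that the vectors $(s!/\alpha!)\,e^\alpha$ span $L_s/pL_s$. Their number is the dimension of this space, so $p$ divides none of the $s!/\alpha!$. For $D=2$ this is the stated condition. If $D\geq3$ and $p\leq s$, the index $\alpha=(1,p-1,s-p,0,\dots,0)$ gives $s!/\alpha!=p\binom sp$, a contradiction.

If $p\geq N$, Theorem \ref{sharp}(b) provides a form. It remains to treat $D=2$ when $w=\prod_j\binom sj$ is prime to $p$. The two coefficients of $d$ commute within the second row. So for $0\leq i\leq s$ they define a pairing
\[
(\Delta^{Y_{2s-i}}\otimes\Q)\times(S^i\otimes\Q)\longrightarrow\Delta^{Y_{2s}}\otimes\Q\simeq\Q .
\]
It is nonzero and $SL_2$-invariant, hence nondegenerate. Choose the last identification so that for $i=s$ one has $\langle y^s,y'^{\,s}\rangle=\det(y,y')^s$ for $y,y'\in V$. In the monomial basis this pairing is antidiagonal, with entries $\pm\binom sj^{-1}$. Thus $S^s$ is a sublattice of $w^{-1}(S^s)^\vee$, of index prime to $p$.

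Put $L_i=S^i$ for $i\leq s$ and $L_{2s-i}=w^{-1}(S^i)^\vee$ for $i<s$. From degree $s$ on, $d$ is the transpose of multiplication by $\xi$, so this is an integral form. The module $M$ is the graded dual of $\bar A=A/pA$, so we may check exactness on the transposed sequences. In degree $2s$ this is the injectivity of multiplication by $\xi^l$, where $l=N-k$. In degree $s$ it is the exactness of
\[
S^{l-1}\otimes\bar A\ \stackrel{\xi^k}{\longrightarrow}\ S^s\otimes\bar A\simeq(S^s)^\vee\otimes\bar A\ \stackrel{{}^t\xi^l}{\longrightarrow}\ (S^{k-1})^\vee\otimes\bar A .
\]
Over the fraction field of $\bar A$ this complex is exact, because the two maps have ranks $l$ and $k$, and $S^s$ has rank $k+l$. By Gauss's lemma, a polynomial over $\bar A$ which is divisible by $\xi^k$ over the fraction field is divisible by it over $\bar A$. So the complex is exact.
\end{pf}

The vanishing of $H^n(M)$ alone does not imply (\ref{PL}) in degree $sn$. Take $D=N=3$ and $M=A/2A$, so that $H^2(M)=0$ while $H^3(M)\neq0$. Dualizing both columns identifies $\Omega_3^4(M)$ with the symmetric tensors $T^{\mu\nu}$, and $d$ with the divergence. The tensor $T^{\mu\nu}=\varepsilon^{\mu\nu\rho}\partial_\rho$ is symmetric modulo $2$ and has zero divergence. Its components do not all lie in $\m^2M$, so it is not in the image of $d^{(2)}$.

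Three questions are left open. We have found the exponents of the groups $\bar H^{sn}_{(k)}(M)$, but not their isomorphism types for $n<D$. We have not computed the cohomology for modules which are not acyclic, such as ordinary polynomials in characteristic $p$. Finally, we have not determined the denominators of those operators of \cite{Olv} which lengthen a single row other than the last.

\end{document}
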